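\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\XX}{\mathbb X}
\newcommand{\bS}{\mathbf S}
\newcommand{\Hm}{\mathcal H_m}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\Cp}{\mathscr C^{p\text{-var}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

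\title{The Rough Central Limit Theorem under the Breuer--Major Conditions, with Applications to Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that additive functionals of a multi-dimensional stationary Gaussian process converge in the $p$-variation rough path topology, for every $p>2$, under the hypotheses of the classical Breuer--Major theorem alone. No chaos decay, differentiability, or moment beyond the second is required. We also obtain convergence in H\"older rough path spaces at the endpoint exponent. For Volterra processes with decay parameter $\beta$, the threshold for the Hermite rank drops from $2/\beta$ to the sharp value $1/(2\beta)$. As an application, we prove that solutions of $\dot x^\eps_t=\eps^{-1/2}f(x^\eps_t,y_{t/\eps})$ converge to those of a Kunita type SDE, whenever the latter is well posed. It suffices that the local $\C^{2+}$ norms of $f(\cdot,y)$ be square integrable, and for Volterra noise the $\C^{1+}$ norms.
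\end{abstract}

{\noindent\scriptsize\textit{MSC2020 Subject classification:} 60F17, 60G15, 60L20, 34F05}

\tableofcontents

\section{Introduction}

This article concerns the effective behaviour, as $\eps\to0$, of the random differential equation
\begin{equation}\label{eq:ode}
 dx^\eps_t=\frac1{\sqrt\eps}f(x^\eps_t,y_{t/\eps})\,dt,\qquad x_0^\eps=x_0\in\R^d,
\end{equation}
where $y$ is a Gaussian process which need be neither Markovian nor strongly mixing. Rough path theory reduces this problem to a joint limit theorem for
\begin{equation}\label{eq:lift}
 X^\eps_{s,t}=\sqrt\eps\int_{s/\eps}^{t/\eps}G(y_u)\,du,\qquad
 \XX^\eps_{s,t}=\eps\int_{s/\eps}^{t/\eps}\int_{s/\eps}^{v}G(y_u)\otimes G(y_v)\,du\,dv.
\end{equation}
By the theorem of Breuer and Major \cite{BM,Arc}, the finite-dimensional distributions of $X^\eps$ have a Brownian limit if $G$ is square integrable with Hermite rank at least $m$ and the covariance of $y$ is in $L^m$. We ask whether these two assumptions already give convergence of the rough path $\X^\eps=(X^\eps,\XX^\eps)$.

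Gehringer, Li, and Sieber \cite{GLS}, extending \cite{GL}, proved a rough central limit theorem (CLT) for Volterra processes whose kernel satisfies $\int_t^\infty|K|^2\lesssim t^{-2\beta}$. They deduced homogenization of \eqref{eq:ode} for $f\in\C_b^3$. Their martingale argument uses $m>2/\beta$, whereas the covariance is in $L^m$ as soon as $m>1/(2\beta)$. Their moment bounds use exponential decay of the Hermite coefficients, which forces $G$ to be analytic. For Gaussian sequences, Elad Altman, Klose, and Perkowski \cite{AKP} reached the Breuer--Major condition on the covariance. They assume that each component of $G$ depends on one coordinate and has $m$ derivatives in $L^4$. According to \cite[Section 1]{MZ}, Benning and Nourdin have treated H\"older lifts of scalar walks with more than six moments.

More is known about the first level $X^\eps$ alone. Functional convergence was proved for $G\in L^{2+}$ in \cite{NN,CNN}, and for $G\in L^2$ under further assumptions on the noise in \cite{MPZ}. For scalar noise it was recently obtained for all $G\in L^2$ by Milesis and Zheng \cite{MZ} and by Ben Hariz \cite{BH}. These finite-variance results concern the uniform topology, which is too weak for \eqref{eq:ode}.

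\medskip
\noindent{\bf Main Results.}
{\bf Theorem \ref{thm:A}} answers the question affirmatively, in continuous and in discrete time. It contains the inequality
\[
 \Big\|\,\|\X^1\|_{p\text{-var};[0,\ell]}\Big\|_{L^r}\lesssim \ell^{1/2}\|G\|_{L^2}+\ell^{1/r}\|G\|_{L^r},\qquad p>2,\ r\geq2,
\]
which has the same form as Rosenthal's inequality for independent summands. It also gives convergence in the $(\frac12-\frac1q)$-H\"older rough path topology if $\lambda^q\,\PP(|G(y_0)|>\lambda)\to0$. In discrete time this tail condition is necessary as well, as was known for independent summands \cite{RS}. Section \ref{sec:sharp} shows that the rank threshold is sharp, and that a functional CLT does not by itself imply the rough one.

{\bf Theorem \ref{thm:B}} establishes homogenization of \eqref{eq:ode} under the same assumptions on rank and moments. It requires $2+$ spatial derivatives of $f$ in general, and $1+$ in the Volterra setting of \cite{GLS}. One derivative is needed to write down the limiting drift.

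On an interval of length $\ell$ we truncate $G$ at height $\sqrt\ell$, pass to weakly correlated times, and compare adjacent blocks. These three steps were used in \cite{MZ} for fourth moments of the first level, and truncation is also the basis of \cite{BH}. Our main estimate controls all moments of both levels of the truncated path. It rests on a product inequality, Lemma \ref{lem:gauss}, which records the Hermite rank and hypercontractivity at once. Truncating separately at each dyadic scale then gives the $p$-variation bound, in the spirit of the interpolation method of Pisier and Xu \cite{PX}. As all moments are available, the argument applies to vector fields with an arbitrarily small loss of regularity. Theorem \ref{thm:A} is proved in Section \ref{sec:clt} and Theorem \ref{thm:B} in Section \ref{sec:hom}.

\section{Preliminaries}

\subsection{The Noise Process}

Let $\mu=N(0,\id)$ on $\R^n$. We write $\|\cdot\|_r$ for the norms of both $L^r(\mu)$ and $L^r(\Omega)$. Fix an integer $m\geq1$. For a separable Banach space $E$, let $\Hm(E)$ be the space of $F\in L^2(\mu;E)$ of \emph{Hermite rank} at least $m$. This means that $\int FP\,d\mu=0$ for all polynomials $P$ of degree less than $m$. Put $\Hm=\Hm(\R)$.

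\begin{condition}\label{cond:noise}
The process $(y_t)_{t\geq0}$ is jointly measurable, centered, and Gaussian, with $y_t\sim\mu$ for all $t$. Its law is invariant under the shift $t\mapsto t+1$. There is an even function $\rho:\R\to[0,1]$ such that, in operator norm,
\[
 |\E[y_s\otimes y_t]|\leq\rho(t-s),\qquad \int_\R\rho(t)^m\,dt<\infty,\qquad\lim_{t\to\infty}\rho(t)=0.
\]
\end{condition}

For a measurable stationary process this only asks that the covariance be in $L^m$. Indeed, the covariance is uniformly continuous and so tends to zero, and $y_0\sim\mu$ is achieved by a linear change of variables. The condition also covers $y_t=\xi_{\lfloor t\rfloor}$, where $\xi$ is a stationary Gaussian sequence with covariance in $\ell^m$. We call this the \emph{discrete-time case}.

Following \cite{GLS}, we write $y\in\mathcal V_n(\beta,\Theta)$ if $y_t=\int_\R K(t-u)\,dB_u$, where $B$ is a Wiener process, $K$ vanishes on $(-\infty,0)$, and each row of $K$ satisfies $\int_t^\infty|K_j|^2\leq\Theta(1\wedge t^{-2\beta})$. We again normalize so that $y_0\sim\mu$, which only changes $\Theta$.

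\begin{lemma}\label{lem:volterra}
If $y\in\mathcal V_n(\beta,\Theta)$ and $m>\frac1{2\beta}$, then $\bar\rho(t)=\int|K(u)||K(u+t)|\,du$ belongs to $L^m\cap L^\infty$. In particular, Condition \ref{cond:noise} holds.
\end{lemma}
\begin{proof}
Let $r=\frac{2m}{m+1}$. By H\"older's inequality, $\|K\|_{L^r[2^j,2^{j+1}]}\lesssim2^{j/(2m)-j\beta}$ for $j\geq0$. Hence $K\in L^r\cap L^2$, and Young's convolution inequality applies.
\end{proof}

\subsection{Gaussian Estimates}

For $\theta\in[0,1]$ let $T_\theta$ be the operator which multiplies the $k$th Hermite chaos by $\theta^{k/2}$. Then
\begin{equation}\label{eq:nelson}
 \|T_\theta g\|_2\leq\theta^{m/2}\|g\|_2\quad(g\in\Hm),\qquad\|T_\theta h\|_2\leq\|h\|_{1+\theta}\quad(h\in L^2(\mu)).
\end{equation}
The second bound is Nelson's hypercontractivity \cite{Nel}. We also use the following form of the Cauchy--Schwarz inequality. If every variable of a product measure space occurs in exactly two of the functions $c_1,\dots,c_r$, then
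\begin{equation}\label{eq:CS}
 \int\prod_i|c_i|\leq\prod_i\|c_i\|_{L^2},
\end{equation}
where each norm is taken in the variables of $c_i$. This follows by integrating out one variable at a time.

The next two lemmas are a version of the diagram bounds in \cite{Taq,Sou,BS}. Combined with \eqref{eq:nelson}, the first recovers a case of the Gaussian H\"older inequality of \cite{CDP}.

\begin{lemma}\label{lem:gauss}
Let $\xi_1,\dots,\xi_r$ be jointly Gaussian, each with law $\mu$, and suppose that $\sum_{j\neq i}|\E[\xi_i\otimes\xi_j]|\leq\theta_i\leq1$. Then, for bounded measurable $h_1,\dots,h_r$,
\[
 \Big|\E\prod_{i=1}^rh_i(\xi_i)\Big|\leq\prod_{i=1}^r\|T_{\theta_i}h_i\|_2.
\]
\end{lemma}
\begin{proof}
By density in $L^{r\vee2}(\mu)$ it suffices to treat polynomials. For $i<j$ take a singular value decomposition $\E[\xi_i\otimes\xi_j]=\sum_{a=1}^ns_au_a\otimes v_a$. Join $i$ and $j$ by $n$ edges $e=(i,j,a)$, and set $w_{e,i}=\sqrt{s_a}u_a$ and $w_{e,j}=\sqrt{s_a}v_a$. Then $\sum_{e\ni i}w_{e,i}\otimes w_{e,i}\leq\theta_i\,\id$. Summing over all families $\nu=(\nu_e)$ of non-negative integers, we have
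\[
 \E\prod_ih_i(\xi_i)=\sum_\nu\prod_ic_i(\nu),\qquad
 c_i(\nu)=\int\prod_{e\ni i}\frac{(w_{e,i}\cdot\nabla)^{\nu_e}}{\sqrt{\nu_e!}}\,h_i\,d\mu.
\]
Indeed, for $h_i(x)=\exp(b_i\cdot x-|b_i|^2/2)$ both sides equal $\prod_{e=(i,j,a)}\exp((w_{e,i}\cdot b_i)(w_{e,j}\cdot b_j))$. Comparing Taylor coefficients in the $b_i$ gives the identity for polynomials.

Put $a_k=\int D^kh_i\,d\mu$. The $k$th chaos component of $h_i$ has squared norm $|a_k|^2/k!$. Therefore
\[
 \|c_i\|_{\ell^2}^2=\sum_k\frac1{k!}\sum_{e_1,\dots,e_k\ni i}\langle a_k,w_{e_1,i}\otimes\dots\otimes w_{e_k,i}\rangle^2
 \leq\sum_k\frac{\theta_i^k|a_k|^2}{k!}=\|T_{\theta_i}h_i\|_2^2.
\]
Each $\nu_e$ occurs in exactly two factors, so \eqref{eq:CS} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $I_1,\dots,I_r$ be bounded intervals and $V\subset\{1,\dots,r\}$. Let $\varphi:V\to\{1,\dots,r\}$ have no fixed point. For non-negative $a_i\in L^2(\R)$,
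\[
 \int_{I_1\times\dots\times I_r}\prod_{i\in V}a_i(t_i-t_{\varphi(i)})\,dt\leq\prod_{i\in V}\|a_i\|_{L^2}|I_i|^{1/2}\prod_{i\notin V}|I_i|.
\]
\end{lemma}
\begin{proof}
If some $i$ is not in the range of $\varphi$, integrate out $t_i$, using Cauchy--Schwarz if $i\in V$, and proceed by induction. Otherwise $\varphi$ is a permutation of $\{1,\dots,r\}$. Then \eqref{eq:CS} applies, and the $i$th factor has norm at most $\|a_i\|_{L^2}|I_i|^{1/2}$ in $L^2(I_i\times I_{\varphi(i)})$.
\end{proof}

For $r=2$, Lemma \ref{lem:gauss} extends to $L^2(\mu)$ and gives the familiar bound
\begin{equation}\label{eq:cov}
 |\E[g(y_s)g'(y_t)]|\leq\rho(t-s)^m\|g\|_2\|g'\|_2,\qquad g,g'\in\Hm.
\end{equation}
Hence
\[
 \Lambda(g,g')=\int_0^1\int_s^\infty\E[g(y_s)g'(y_t)]\,dt\,ds
\]
is a bounded bilinear form on $\Hm$. For stationary $y$ it equals $\int_0^\infty\E[g(y_0)g'(y_t)]\,dt$. For $G\in\Hm(\R^N)$ put $\Lambda_G=(\Lambda(G_i,G_j))_{i,j}$. Periodicity and \eqref{eq:cov} give
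\begin{equation}\label{eq:means}
 \E\XX^\eps_{s,t}\to(t-s)\Lambda_G,\qquad\E[X^\eps_{0,s}\otimes X^\eps_{0,t}]\to(s\wedge t)(\Lambda_G+\Lambda_G^\top).
\end{equation}
In particular there are jointly Gaussian Brownian motions $W(g)$, linear in $g\in\Hm$, with
\[
 \E[W_s(g)W_t(g')]=(s\wedge t)\big(\Lambda(g,g')+\Lambda(g',g)\big).
\]

\subsection{Rough Path Spaces}

For a Banach space $E$ we complete $E\otimes E$ in the injective norm $|\XX|=\sup|(\psi\otimes\psi')\XX|$, where $\psi,\psi'$ range over the unit ball of $E^*$. A \emph{rough path} is a continuous map $(s,t)\mapsto\X_{s,t}=(X_{s,t},\XX_{s,t})\in E\oplus(E\otimes E)$ satisfying Chen's relations
\[
 X_{s,t}=X_{s,u}+X_{u,t},\qquad\XX_{s,t}=\XX_{s,u}+\XX_{u,t}+X_{s,u}\otimes X_{u,t},\qquad s\leq u\leq t.
\]
The quantity $|\X_{s,t}|=|X_{s,t}|\vee|\XX_{s,t}|^{1/2}$ then satisfies $|\X_{s,t}|\leq|\X_{s,u}|+|\X_{u,t}|$. For any two-parameter function $Z$ and interval $I$, set
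\[
 \|Z\|_{p;I}=\sup_{\text{partitions of }I}\Big(\sum_i|Z_{t_i,t_{i+1}}|^p\Big)^{1/p},\qquad\|Z\|_{\infty;I}=\sup_{[s,t]\subset I}|Z_{s,t}|.
\]
For $p>2$, the space $\Cp([0,T],E)$ of rough paths with $\|\X\|_{p;[0,T]}<\infty$ is complete in the metric
\[
 d_p(\X,\tilde\X)=\|X-\tilde X\|_{p;[0,T]}+\|\XX-\tilde\XX\|_{p/2;[0,T]}.
\]
The space $\mathscr C^\gamma([0,T],E)$ is defined likewise, using the $\gamma$- and $2\gamma$-H\"older norms of the two levels. See \cite{FV} for background. All random rough paths below take values in separable subsets.

We write $\X^\eps(F)$ for \eqref{eq:lift} with an $E$-valued $F$ in place of $G$, and $\bS(F)=(S(F),\mathbb S(F))$ for $\X^1(F)$. We shall use the bound
\begin{equation}\label{eq:perturb}
 |\bS_{s,t}(F+F')|\leq\|\bS(F)\|_{\infty;[s,t]}+\int_s^t|F'(y_u)|\,du.
\end{equation}
To see this, call the terms on the right $O$ and $V$. The mixed iterated integrals are $\int_s^tS_{s,u}(F)\otimes F'(y_u)\,du$ and $\int_s^tF'(y_u)\otimes S_{u,t}(F)\,du$. So the second level has norm at most $O^2+2OV+V^2$.

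The following notion lets us treat vectors and vector fields together.

\begin{definition}\label{def:pair}
Banach spaces $E_1\subset E$, with $E_1$ separable, form a \emph{summing pair} if there are $c,q_0<\infty$, a probability measure $\nu(dz)$, and a measurable family $(\phi_z)$ in the unit ball of $E_1^*$ such that
\[
 |v|_E\leq c\,\|\phi_z(v)\|_{L^{q_0}(\nu(dz))},\qquad v\in E_1.
\]
\end{definition}

Rescaling the norm of $E_1$, we may assume $c=1$, so that $|v|_E\leq|v|_{E_1}$. Clearly $E_1=E=\R^N$ is a summing pair, and so is a finite product of summing pairs. Let $\mathbb S$ be an iterated integral of $E_1$-valued functions. Applying the definition first to $(\id\otimes\psi')\mathbb S$ and then to $(\phi_z\otimes\id)\mathbb S$ gives
\begin{equation}\label{eq:tensor}
 |\mathbb S|_{E\otimes E}\leq\|(\phi_z\otimes\phi_{z'})\mathbb S\|_{L^q(\nu\otimes\nu)},\qquad q\geq q_0.
\end{equation}

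\section{The Limit Theorem}\label{sec:clt}

\subsection{Statement of the Result}

\begin{theorem}\label{thm:A}
Assume Condition \ref{cond:noise}. Let $G\in\Hm(\R^N)$, $T>0$, and $p>2$. Define $\X$, with an It\^o integral, by
\[
 X_{s,t}=W_t(G)-W_s(G),\qquad\XX_{s,t}=\int_s^tX_{s,u}\otimes dW_u(G)+(t-s)\Lambda_G.
\]
\begin{enumerate}
\item {\bf(Variation inequality)} For every $r\in[2,\infty)$ there is $C=C(\rho,m,N,p,r)$ such that, for all intervals $I\subset[0,\infty)$ of length $\ell>0$,
\[
 \big\|\,\|\bS(G)\|_{p;I}\big\|_r\leq C\big(\ell^{1/2}\|G\|_2+\ell^{1/r}\|G\|_r\big).
\]
\item {\bf(Rough CLT)} As $\eps\to0$, $\X^\eps(G)\Rightarrow\X$ in $\Cp([0,T],\R^N)$.
\item {\bf(H\"older topology)} Let $q\in(2,\infty)$ and $\gamma=\frac12-\frac1q$. If
\begin{equation}\label{eq:weakq}
 \lim_{\lambda\to\infty}\lambda^q\mu(|G|>\lambda)=0,
\end{equation}
then $\X^\eps(G)\Rightarrow\X$ in $\mathscr C^\gamma([0,T],\R^N)$. In the discrete-time case, \eqref{eq:weakq} is also necessary for this convergence.
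\end{enumerate}
In particular, the theorem applies to $y\in\mathcal V_n(\beta,\Theta)$ whenever $m>\frac1{2\beta}$.
\end{theorem}

\begin{remark}
In discrete time one may instead use step functions and the sums $\eps\sum_{j<k}G(\xi_j)\otimes G(\xi_k)$. At grid times these differ from $\XX^\eps$ by $\frac\eps2\sum_kG(\xi_k)^{\otimes2}$. This term has bounded expected total variation and, by the ergodic theorem, converges uniformly to $\frac t2\E[G(\xi_0)^{\otimes2}]$. Interpolating between the uniform norm and $p'$-variation, $2<p'<p$, gives the theorem of \cite{AKP} without its differentiability and fourth moment assumptions.
\end{remark}

Condition \ref{cond:noise} is in force until the end of Section \ref{sec:proofA}. Implicit constants may depend on $\rho$, $m$, and the exponents, but never on $\ell$ or on the position of an interval.

\subsection{Moment Bounds for Truncated Functionals}

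Fix an integer $Q\geq2$, and choose $L\geq1$ such that $\rho(t)\leq1/(8Q^2)$ for $|t|\geq L$. Let $I=[t_0,t_0+\ell]$ with $\ell\geq1$, and let $M$ be the power of two in $[\ell,2\ell)$. The cells
\[
 C_k=t_0+[(k-1)L,kL],\qquad k=1,\dots,M,
\]
cover $I$. Let $\tau_k$ be uniform on $C_k$, independently of each other and of $y$. A set $\K\subset\{1,\dots,M\}$ is \emph{sparse} if it contains no two consecutive integers. A bounded function $h$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
 \|h\|_r\leq\ell^{-1/r}\quad(2\leq r\leq Q),\qquad
 \|T_\theta h\|_2\leq\theta^{m/2}\ell^{-1/2}+\ell^{\theta-1}\quad(0\leq\theta\leq1).
\end{equation}

\begin{lemma}\label{lem:moment}
Let $r\leq Q$, let $h_1,\dots,h_r$ be admissible, and let $J_1,\dots,J_r\subset\{1,\dots,M\}$ be intervals. For every sparse $\K$,
\[
 \sum_{k_1\in J_1\cap\K}\dots\sum_{k_r\in J_r\cap\K}\Big|\E\prod_{i=1}^rh_i(y_{\tau_{k_i}})\Big|\lesssim\sum_\pi\prod_{P\in\pi}\Big(\frac{|J_P|}\ell\Big)^{e(P)}\lesssim1.
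\]
Here $\pi$ runs over the partitions of $\{1,\dots,r\}$ and $J_P=\bigcap_{i\in P}J_i$. The exponent $e(P)$ is $\frac12$ if $|P|=1$ and $\frac34$ otherwise.
\end{lemma}
\begin{proof}
Group the terms by the partition $\pi$ which records which of the $k_i$ coincide. Put $h_P=\prod_{i\in P}h_i$ and $I_P=\bigcup_{k\in J_P}C_k$. The contribution of $\pi$ is at most the integral of $|\E\prod_Ph_P(y_{t_P})|$ over those $(t_P)\in\prod_PI_P$ whose mutual distances are at least $L$. For such times,
\[
 \theta_P:=\sum_{P'\neq P}\rho(t_P-t_{P'})\leq\frac1{8Q}.
\]
By Lemma \ref{lem:gauss}, the integrand is at most $\prod_P\|T_{\theta_P}h_P\|_2$.

Let $|P|\geq2$. Then $|P|(1+\theta_P)\leq Q$, since either $|P|\leq Q-1$, or $P$ is the only block and $\theta_P=0$. By \eqref{eq:nelson} and H\"older's inequality,
\[
 \|T_{\theta_P}h_P\|_2\leq\prod_{i\in P}\|h_i\|_{|P|(1+\theta_P)}\leq\ell^{-1/(1+\theta_P)}\leq\ell^{\theta_P-1}.
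\]
For $\theta\leq\frac18$, distinguishing whether or not $\theta\log\ell\leq1$, we have
\[
 \ell^\theta\leq3+\ell^{1/8}(\theta\log\ell)^{m/2}\lesssim1+\ell^{1/4}\theta^{m/2}.
\]
Together with \eqref{eq:adm} for the singletons, this shows that every block satisfies
\[
 \|T_{\theta_P}h_P\|_2\lesssim\ell^{-1}+\ell^{-e(P)}\sum_{P'\neq P}\rho(t_P-t_{P'})^{m/2}.
\]
Expand the product over $P$, drop the restriction on the distances, and apply Lemma \ref{lem:graph} to $\rho^{m/2}\in L^2(\R)$. Up to a constant, the block $P$ contributes $|J_P|/\ell$ or $\ell^{-e(P)}|J_P|^{1/2}$. Both are $\lesssim(|J_P|/\ell)^{e(P)}$, because $|J_P|$ is an integer in $[0,2\ell]$.
\end{proof}

\begin{corollary}\label{cor:positive}
For bounded $b\geq0$, an integer $Q\geq2$, and an interval $I$ of any length $\ell>0$,
\[
 \Big\|\int_Ib(y_t)\,dt\Big\|_Q\lesssim\ell\|b\|_1+\ell^{1/Q}\|b\|_Q.
\]
\end{corollary}
\begin{proof}
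For $\ell\leq1$ use Minkowski's inequality. For $\ell\geq1$ normalize the right-hand side to be $1$. By interpolation, $\|b\|_r\leq\ell^{-1/r}$ for $1\leq r\leq Q$, so $b$ is admissible by \eqref{eq:nelson}. The integral is at most $L\,\E[\sum_kb(y_{\tau_k})\mid y]$. Apply Jensen's inequality, and then Lemma \ref{lem:moment} to the even and the odd indices separately.
\end{proof}

\begin{proposition}\label{prop:max}
Let $g,g'\in\Hm$ satisfy $|g|,|g'|\leq A$, where $\|A\|_2\leq1$. Let $I$ have length $\ell>0$, put $h=\ell^{-1/2}g\one_{A\leq\sqrt\ell}$, and define $h'$ likewise. Then, for every $q<\infty$,
\[
 \Big\|\sup_{[s,t]\subset I}\Big|\int_s^th(y_u)\,du\Big|\Big\|_q+\Big\|\sup_{[s,t]\subset I}\Big|\int_s^t\int_s^vh(y_u)h'(y_v)\,du\,dv\Big|\Big\|_q\lesssim1.
\]
\end{proposition}
\begin{proof}
Since $|h|,|h'|\leq1$, we may assume $\ell\geq1$. By Chen's relations we may take $s=t_0$. Let $q$ be even and $Q=4q$.

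The function $h$ is admissible. Indeed, $\|h\|_r^r\leq\|h\|_2^2\leq1/\ell$ for $r\geq2$. Moreover $h=\ell^{-1/2}g-\tilde h$, where $\tilde h=\ell^{-1/2}g\one_{A>\sqrt\ell}$ satisfies $|\tilde h|^{1+\theta}\leq A^2/\ell$. The two bounds in \eqref{eq:nelson} now give \eqref{eq:adm}. The same holds for $h'$.

\emph{Step 1: reduction to sparse sums.} Put $U_k=\int_{C_k}h(y_u)\,du$ and $U'_k=\int_{C_k}h'(y_u)\,du$, and let $t\in C_{j+1}$. The single integral differs from $\sum_{k\leq j}U_k$ by at most $L$. The double integral differs from $\sum_{k+2\leq l\leq j}U_kU'_l$ by at most
\[
 L\Big|\sum_{k\leq j-1}U_k\Big|+L\int_{t_0}^{t_0+ML}(h^2+h'^2)(y_u)\,du.
\]
The last term accounts for equal and adjacent cells, and it is bounded in $L^q$ by Corollary \ref{cor:positive}.

We decouple the remaining sums by random selection. Let $\eta_0,\dots,\eta_M$ be independent fair bits, independent of everything else, and let $\K=\{k:\eta_{k-1}=0,\ \eta_k=1\}$. This set is sparse. It contains a given index with probability $\frac14$, and two given indices at distance at least two with probability $\frac1{16}$. With
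\[
 w^1_l=\one_\K(l)h(y_{\tau_l}),\qquad w^2_l=\one_\K(l)h'(y_{\tau_l})\sum_{k<l}w^1_k,
\]
we therefore have
\[
 \sum_{k\leq j}U_k=4L\,\E\Big[\sum_{l\leq j}w^1_l\Bigm|y\Big],\qquad
 \sum_{k+2\leq l\leq j}U_kU'_l=16L^2\,\E\Big[\sum_{l\leq j}w^2_l\Bigm|y\Big].
\]
By Jensen's inequality it suffices to bound $\max_j|\sum_{l\leq j}w_l|$ in $L^q$ for $w\in\{w^1,w^2\}$, uniformly over deterministic sparse sets $\K$.

\emph{Step 2: adjacent blocks.} Write $w(J)=\sum_{l\in J}w_l$. Lemma \ref{lem:moment} gives $\E w((0,M])^{2q}\lesssim1$ and, for disjoint intervals $J,J'$,
\begin{equation}\label{eq:adjacent}
 \E[w(J)^qw(J')^q]\lesssim(|J|/\ell)^{3/4}(|J'|/\ell)^{3/4}.
\end{equation}
To obtain \eqref{eq:adjacent}, expand the powers, take absolute values of the expectations, and drop the constraints $k<l$. There are $q$ indices confined to $J$ and $q$ confined to $J'$. In a partition which contributes, no block contains indices of both kinds. The $q\geq2$ indices confined to $J$ either meet at least two blocks or lie in one block which is not a singleton. In both cases the exponents of these blocks add up to at least $\frac34$. The same applies to $J'$.

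\emph{Step 3: chaining.} We use the classical argument of \cite[Section 10]{Bil}. For a dyadic interval $J=(a,c]$ with halves $J^\pm$, put $b(J)=\max_{a\leq j\leq c}|w((a,j])|\wedge|w((j,c])|$. Then $b$ vanishes on singletons, and the triangle inequality gives
\[
 b(J)\leq\big(b(J^-)\vee b(J^+)\big)+\big(|w(J^-)|\wedge|w(J^+)|\big).
\]
Consequently,
\[
 \max_j|w((0,j])|\leq|w((0,M])|+\sum_{0\leq i<\log_2M}\ \max_{|J|=2^{-i}M}|w(J^-)|\wedge|w(J^+)|,
\]
where the maximum is over $2^i$ dyadic intervals. By \eqref{eq:adjacent}, the $i$th summand has $2q$th moment $\lesssim2^i2^{-3i/2}$. The $L^{2q}$ norms are thus summable.
\end{proof}

\subsection{The Variation Estimate}

In this subsection $E_1\subset E$ is a summing pair, $F\in\Hm(E_1)$, and $A=|F|_{E_1}$. Rough path norms are taken over $E$.

\begin{proposition}\label{prop:tail}
For $p>2$, an integer $Q\geq2$, an interval $I$ of length $\ell>0$, and $\lambda>0$,
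\[
 \PP\big(\|\bS(F)\|_{p;I}>\lambda\big)\lesssim\Big(\frac{\sqrt\ell\,\|A\|_2}\lambda\Big)^Q+\ell\int\frac A\lambda\wedge\Big(\frac A\lambda\Big)^Q\,d\mu.
\]
\end{proposition}
\begin{proof}
By homogeneity assume $\|A\|_2=1$. For $j\geq0$, divide $I$ into $4^j$ intervals $I'$ of length $\ell_j=4^{-j}\ell$, and set
\[
 O_j=\max_{I'}\big\|\bS(F\one_{A\leq\sqrt{\ell_j}})\big\|_{\infty;I'},\qquad
 V_j(s,t)=\int_s^t(A\one_{A>\sqrt{\ell_j}})(y_u)\,du.
\]
Apply Proposition \ref{prop:max} to $g=\phi_z(F)$ and $g'=\phi_{z'}(F)$, and integrate in $z,z'$ using Definition \ref{def:pair} and \eqref{eq:tensor}. This gives $\|O_j\|_q\lesssim4^{j/q}2^{-j}\sqrt\ell$ for all large $q$. Let $\kappa=1-2/p\in(0,1)$. Taking $q\geq Q$ with $q>2/\kappa$, we see that
\[
 O:=\sup_j2^{j(1-\kappa)}O_j\quad\text{satisfies}\quad\|O\|_Q\lesssim\sqrt\ell.
\]
Define an additive function of intervals by
\[
 v(s,t)=\frac{t-s}\ell\,O+\sum_{j\geq0}2^{-j(1+\kappa)}V_j(s,t),\qquad\bar v=v(I)\geq O.
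\]

We first estimate $\bar v$. The function $b=A\one_{\sqrt{\ell_j}<A\leq\sqrt\ell}$ has $\|b\|_1\leq\ell_j^{-1/2}$ and $\|b\|_Q\leq\ell^{1/2-1/Q}$. Hence $\|V_j(I)-V_0(I)\|_Q\lesssim2^j\sqrt\ell$ by Corollary \ref{cor:positive}. It follows that
\[
 \bar v\leq Z+2\int_I(A\one_{\sqrt\ell<A\leq\lambda})(y_u)\,du+2\int_I(A\one_{A>\lambda})(y_u)\,du,\qquad\|Z\|_Q\lesssim\sqrt\ell.
\]
By the same corollary, the first integral has $Q$th moment $\lesssim\ell^{Q/2}+\ell\int_{A\leq\lambda}A^Q\,d\mu$. The second has mean $\ell\int_{A>\lambda}A\,d\mu$. By Markov's inequality, $\PP(\bar v>\lambda/6)$ obeys the asserted bound.

It remains to show that $\|\bS(F)\|_{p;I}\leq6\bar v$. An interval $[s,t]\subset I$ is covered by at most $2+4^j(t-s)/\ell$ intervals of generation $j$. So \eqref{eq:perturb} gives, for every $j\geq0$,
\[
 |\bS_{s,t}(F)|\leq\Big(2+4^j\frac{t-s}\ell\Big)O_j+V_j(s,t)\leq2\cdot2^{-j(1-\kappa)}\bar v+2^{j(1+\kappa)}v(s,t).
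\]
Choose $j$ with $4^{-j-1}<v(s,t)/\bar v\leq4^{-j}$, or let $j\to\infty$ if $v(s,t)=0$. Since $2^{-j(1-\kappa)}=4^{-j/p}$, we get
\[
 |\bS_{s,t}(F)|^p\leq4\cdot3^p\,\bar v^{\,p-1}v(s,t).
\]
Summing over a partition of $I$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:rosenthal}
For $p>2$ and $r\in[2,\infty)$,
\begin{equation}\label{eq:rosenthal}
 \big\|\,\|\bS(F)\|_{p;I}\big\|_r\lesssim\ell^{1/2}\|A\|_2+\ell^{1/r}\|A\|_r.
\end{equation}
Moreover, uniformly in $\eps$ and in $F,F'$ from a bounded subset of $\Hm(E_1)$,
\begin{equation}\label{eq:lipschitz}
\begin{aligned}
 \E\|X^\eps(F)-X^\eps(F')\|_{p;[s,t]}&\lesssim(t-s)^{1/2}\|F-F'\|_2,\\
 \E\|\XX^\eps(F)-\XX^\eps(F')\|_{p/2;[s,t]}&\lesssim(t-s)\|F-F'\|_2.
\end{aligned}
\end{equation}
\end{corollary}
\begin{proof}
For \eqref{eq:rosenthal}, take $Q>r$ and integrate Proposition \ref{prop:tail} against $\lambda^{r-1}d\lambda$ over $\lambda\geq\sqrt\ell\|A\|_2$. For \eqref{eq:lipschitz}, put $D=(F-F')/\|F-F'\|_2$ and note that $F\otimes F-F'\otimes F'=\|F-F'\|_2(D\otimes F+F'\otimes D)$. Now apply \eqref{eq:rosenthal} with $r=2$ to $(F,F',D)\in\Hm(E_1^3)$.
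\end{proof}

\begin{lemma}\label{lem:modulus}
Let $q=2$, or let $q>2$ and $\lambda^q\mu(A>\lambda)\to0$ as $\lambda\to\infty$. Put $\gamma=\frac12-\frac1q$. Then, for $p>2$ and $\eta>0$,
\[
 \lim_{\delta\to0}\limsup_{\eps\to0}\PP\Big(\sup_{0\leq s<t\leq T,\ t-s\leq\delta}\frac{\|\X^\eps(F)\|_{p;[s,t]}}{(t-s)^\gamma}>\eta\Big)=0.
\]
\end{lemma}
\begin{proof}
Fix $Q>q$. As $\lambda\to\infty$,
\[
 \chi(\lambda):=\sup_{u\geq\lambda}u^q\int(A/u)\wedge(A/u)^Q\,d\mu\to0.
\]
This follows from dominated convergence if $q=2$, and by integrating the tail bound if $q>2$. For $\eps\leq\delta'\leq1$, cover $[0,T]$ by a grid of mesh $\delta'$. Apply Proposition \ref{prop:tail} with $\ell=\delta'/\eps$ and $\lambda=\frac\eta4\ell^\gamma\eps^{-1/q}$. The probability that $\|\X^\eps\|_{p;I}>\frac\eta4\delta'^\gamma$ for some grid interval $I$ is at most a constant times
\[
 \delta'^{\,Q/q-1}+(\eps/\delta')^{\gamma q}\,\chi(\eta\eps^{-1/q}/4).
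\]
An interval of length at most $\delta'$ is covered by two grid intervals, and $\|\X\|_{p;I}$ is subadditive in $I$. If $\gamma=0$, the choice $\delta'=\delta$ proves the claim. If $\gamma>0$, summing over dyadic $\delta'\in[\eps,2\delta]$ handles all $t-s\geq\eps$.

For $\gamma>0$ and $t-s\leq\eps$, Cauchy--Schwarz gives, with $\lambda=\frac\eta2\eps^{-1/q}$,
\[
 \|\X^\eps\|_{p;[s,t]}\leq\sqrt\eps\int_{s/\eps}^{t/\eps}A(y_u)\,du\leq(t-s)^\gamma\eps^{1/q}\Big(\lambda^2+\int_0^{T/\eps}(A^2\one_{A>\lambda})(y_u)\,du\Big)^{1/2}.
\]
The last integral has mean $\eps^{-1}o(\lambda^{2-q})=o(\eps^{-2/q})$, which completes the proof.
\end{proof}

\subsection{Finite-Dimensional Distributions of the Lift}

The next lemma is essentially due to Breuer and Major \cite{BM}. We give a proof in our setting.

\begin{lemma}\label{lem:cumulant}
If $r\geq3$ and $g_1,\dots,g_r\in\Hm$ are polynomials, then their joint cumulant satisfies
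\[
 \int_{[0,\ell]^r}\big|\operatorname{cum}\big(g_1(y_{t_1}),\dots,g_r(y_{t_r})\big)\big|\,dt=o(\ell^{r/2}),\qquad\ell\to\infty.
\]
\end{lemma}
\begin{proof}
Put $\rho_{ij}=\rho(t_i-t_j)$ and $\theta_i=\max_{j\neq i}\rho_{ij}$. By the diagram formula for cumulants \cite{PT}, the integrand is bounded by a finite linear combination of products $\prod_i\prod_{j\neq i}\rho_{ij}^{a_{ij}/2}$. Here $(a_{ij})$ is the adjacency matrix of a connected loopless multigraph with all degrees at least $m$. By connectedness, the set on which $|t_i-t_j|\leq R$ along every edge has volume $O_R(\ell)=o(\ell^{r/2})$.

Now suppose $a_{ij}\geq1$ and $|t_i-t_j|>R$. For any $\eta>0$, the $i$th factor is at most
\[
 \rho_{ij}^{1/2}\theta_i^{(m-1)/2}\leq\eta\,\theta_i^{m/2}+\eta^{1-m}\rho_{ij}^{m/2}.
\]
For $k\neq i$, the $k$th factor is at most $\theta_k^{m/2}$. Bound each maximum by a sum and apply Lemma \ref{lem:graph}. The integral over this region is
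\[
 \lesssim\ell^{r/2}\Big(\eta+\eta^{1-m}\Big(\int_{|t|>R}\rho^m\Big)^{1/2}\Big).
\]
Let $\ell\to\infty$, then $R\to\infty$, and then $\eta\to0$.
\end{proof}

\begin{proposition}\label{prop:fdd}
For $G\in\Hm(\R^N)$, the finite-dimensional distributions of $\X^\eps(G)$ converge to those of $\X$.
\end{proposition}
\begin{proof}
For polynomial $G$, the first level converges by \eqref{eq:means}, Lemma \ref{lem:cumulant}, and the method of moments. This extends to all $G$ by \eqref{eq:cov}. For the second level let $t_i=it/k$. Chen's relations give
\[
 \XX^\eps_{0,t}=\sum_{i<k}X^\eps_{0,t_i}\otimes X^\eps_{t_i,t_{i+1}}+D^{\eps,k},\qquad D^{\eps,k}=\sum_{i<k}\XX^\eps_{t_i,t_{i+1}}.
\]
As $\eps\to0$ and then $k\to\infty$, the first sum converges in law to the It\^o integral, jointly with the first level and for finitely many $t$. It remains to prove
\[
 \lim_{k\to\infty}\limsup_{\eps\to0}\|D^{\eps,k}-t\Lambda_G\|_1=0.
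\]
By \eqref{eq:lipschitz}, the map $G\mapsto D^{\eps,k}\in L^1$ is locally Lipschitz, uniformly in $\eps$ and $k$. So we may assume that $G$ is a polynomial.

The mean of $D^{\eps,k}$ tends to $t\Lambda_G$ by \eqref{eq:means}. An entry of $D^{\eps,k}$ has the form $\eps\int_\Delta g(y_u)g'(y_v)\,du\,dv$, where $\Delta\subset[0,t/\eps]^2$ has area $t^2/(2k\eps^2)$. By \eqref{eq:cov}, its variance is at most a constant times
\[
 \eps^2\int_{\Delta\times\Delta}\Big(|\kappa_4|+\rho^m(u-u')\rho^m(v-v')+\rho^m(u-v')\rho^m(v-u')\Big),
\]
where $\kappa_4$ is the cumulant of $g(y_u),g'(y_v),g(y_{u'}),g'(y_{v'})$. The first term contributes $o(1)$ by Lemma \ref{lem:cumulant}. The others contribute $O(\eps^2|\Delta|)=O(1/k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

Part 1 is \eqref{eq:rosenthal}. Let $2<p'<p$. By the Arzel\`a--Ascoli theorem and interpolation, an equicontinuous set of rough paths over $\R^N$ which is bounded in $p'$-variation is relatively compact in $\Cp$. Likewise, a set on which $|\X_{s,t}|/(t-s)^\gamma\to0$ uniformly as $t-s\to0$ is relatively compact in $\mathscr C^\gamma$. For fixed $\eps$ this ratio tends to zero almost surely, since $X^\eps$ has a square integrable derivative. Part 1 and Lemma \ref{lem:modulus} therefore give tightness along every sequence $\eps\to0$ in $\Cp$, and also in $\mathscr C^\gamma$ under \eqref{eq:weakq}. Proposition \ref{prop:fdd} identifies the limit.

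It remains to prove necessity in part 3. Let $y_t=\xi_{\lfloor t\rfloor}$ and assume convergence in $\mathscr C^\gamma$. The functional $\sup_{t-s\leq\delta}|X_{s,t}|/(t-s)^\gamma$ is continuous, and for Brownian motion it tends to zero with $\delta$. Hence $\eps^{1/q}\max_{k<\lfloor T/\eps\rfloor}|G(\xi_k)|\to0$ in probability. Let $Z$ be the number of $k<\lfloor T/\eps\rfloor$ with $|G(\xi_k)|>\eps^{-1/q}$, and let
\[
 a=\E Z=\lfloor T/\eps\rfloor\,\mu(|G|>\eps^{-1/q}).
\]
Corollary \ref{cor:positive} gives $\E Z^2\lesssim a^2+a$. By Cauchy--Schwarz, $a/(1+a)\lesssim\PP(Z>0)\to0$. Thus $a\to0$, which is \eqref{eq:weakq}.\qed

\subsection{Sharpness of the Assumptions}\label{sec:sharp}

The restriction $p>2$ is forced by the Brownian limit, and square integrability is necessary already for independent summands. To discuss the covariance condition, recall that a tight family in a fixed Wiener chaos is bounded in $L^2$. This follows from hypercontractivity and the Paley--Zygmund inequality.

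\begin{example}
Let $y$ be stationary with $r_{ij}(t)=\E[y^i_0y^j_t]$, and let $G_i(y)=H_m(y^i)$, where $H_m$ is the $m$th Hermite polynomial. Then $\E[G_i(y_0)G_j(y_t)]=m!\,r_{ij}(t)^m$. So the integrals defining $\Lambda_G$ converge absolutely only if the covariance is in $L^m$. If $m$ is even, or if all $r_{ij}\geq0$, this condition is necessary even for tightness of $X^\eps_{0,T}$.

In particular, the kernel $K(t)=\sqrt{2\beta}(1+t)^{-1/2-\beta}\one_{t\geq0}$ defines a process in $\mathcal V_1(\beta,1)$ with covariance at least $\int_t^\infty K^2=(1+t)^{-2\beta}$. The CLT therefore fails in this class for every rank $m\leq\frac1{2\beta}$.
\end{example}

For odd $m$ one might hope that conditional convergence suffices, as long as the functional CLT holds. This fails for $m=1$.

\begin{example}
Let $a_j=j^{-1/8}$, $\lambda_j=2^{-j}$, and $w_j=2^{-j-\sqrt j}$. Let $y^1,y^2$ be independent stationary Gaussian processes with covariance
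\[
 r(t)=c\sum_{j\geq1}a_j\lambda_j\cos(\lambda_jt)e^{-w_j|t|},\qquad r(0)=1,
\]
and let $G(y)=y$. The triangle inequality shows that $r\in L^b$ for every $b>1$. With $z_j=w_j-i\lambda_j$,
\[
 \frac1\ell\operatorname{Var}\int_0^\ell y^1_t\,dt=2c\sum_ja_j\lambda_j\operatorname{Re}\Big(\frac1{z_j}-\frac{1-e^{-z_j\ell}}{\ell z_j^2}\Big).
\]
The bracket has modulus at most $\ell$ and differs from $1/z_j$ by at most $2/(\ell\lambda_j^2)$. Also $0<\lambda_j\operatorname{Re}(1/z_j)\leq2^{-\sqrt j}$ and $a_j\to0$. Splitting the sum at $\lambda_j\ell=1$ shows that it has a finite positive limit. Hence the Gaussian processes $X^\eps$ converge to a Brownian motion in $\C^\gamma$ for all $\gamma<\frac12$.

On the other hand, if $\varsigma$ is the spectral measure of $r$, then
\[
 \operatorname{Var}\mathbb S^{1,2}_{0,\ell}=\iint\Big|\frac1\xi\int_0^\ell\big(e^{i(\xi+\xi')v}-e^{i\xi'v}\big)\,dv\Big|^2\varsigma(d\xi)\varsigma(d\xi').
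\]
Suppose $\ell\lambda_j\geq16$ and $\ell w_j\leq\frac12$. On $\{|\xi-\lambda_j|\leq w_j,\ |\xi'+\lambda_j|\leq w_j\}$ the integrand is at least $(\ell/8\lambda_j)^2$. The $j$th term of $r$ alone gives this set mass at least $(ca_j\lambda_j/4)^2$. There are of order $\sqrt{\log\ell}$ such $j$, each of order $\log\ell$. So the variance is $\gtrsim\ell^2(\log\ell)^{1/4}$, and $\XX^\eps_{0,T}$ is not tight.
\end{example}

\section{Rough Homogenization}\label{sec:hom}

\subsection{The Equation as a Rough Differential Equation}

As in \cite{KM,CFKMZ,GLS}, we regard the driver of \eqref{eq:ode} as a path of vector fields. Let $E=\C_b^{\alpha_0}(\R^d,\R^d)$ with $\alpha_0\in(1,2)\cup(2,3)$. For $\dot X\in L^1([0,T];E)$ consider
\begin{equation}\label{eq:driver}
 \dot x_t=\dot X_t(x_t),
\end{equation}
and let $\X$ be the canonical lift of $X$. For $\XX\in E\otimes E$ define $\XX[x]\in\R^d$ by extending $(v\otimes w)[x]=Dw(x)v(x)$. Each coordinate of this map is a finite sum of products of functionals. So, with $a=\alpha_0\wedge2$,
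\[
 |\XX[x]|\lesssim|\XX|,\qquad|\XX[x]-\XX[x']|\lesssim|\XX|\,|x-x'|^{a-1}.
\]
The following estimate is due to Davie \cite{Dav}. We repeat his argument, because our driver is infinite-dimensional.

\begin{lemma}\label{lem:davie}
Let $2<p<1+a$, $\zeta=(1+a)/p>1$, and $\omega(s,t)=\|\X\|_{p;[s,t]}^p$. There are $c,C>0$, depending only on $d,p,\alpha_0$, such that the solution of \eqref{eq:driver} satisfies
\begin{equation}\label{eq:davie}
 \big|x_t-x_s-X_{s,t}(x_s)-\XX_{s,t}[x_s]\big|\leq C\omega(s,t)^\zeta\qquad\text{whenever }\omega(s,t)<c.
\end{equation}
\end{lemma}
\begin{proof}
For any path $x$ let $R_{s,t}$ be the expression inside the absolute value. By Chen's relations,
\[
 R_{s,t}-R_{s,u}-R_{u,t}=X_{u,t}(x_u)-X_{u,t}(x_s)-DX_{u,t}(x_s)X_{s,u}(x_s)+\XX_{u,t}[x_u]-\XX_{u,t}[x_s].
\]
If $\omega=\omega(s,t)\leq1$ and $|R_{s,u}|\leq\omega^{2/p}$, Taylor's formula bounds this by $C_0\omega^\zeta$. Put $C=2C_0/(1-2^{1-\zeta})$, and choose $c\leq1$ with $Cc^{\zeta-2/p}\leq1$.

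Fix a partition, and define $x$ on it by requiring $R_{u,u'}=0$ for consecutive points. We prove \eqref{eq:davie} for partition points by induction on the number of points in $[s,t]$. As $\omega$ is superadditive, there are consecutive points $u<u'$ in $[s,t]$ with $\omega(s,u),\omega(u',t)\leq\omega/2$. Using the bound above for $(s,u,t)$ and for $(u,u',t)$, we obtain
\[
 |R_{s,t}|\leq2C(\omega/2)^\zeta+2C_0\omega^\zeta=C\omega^\zeta.
\]
The scheme has local error $O((\int_u^{u'}|\dot X|_E)^2)$. By Gr\"onwall's lemma it converges to the solution of \eqref{eq:driver} as the mesh tends to zero.
\end{proof}

When $\alpha_0>2$ we also use Lyons' continuity theorem \cite{Lyo}, in the version for admissible tensor norms of \cite[Section 3]{CFKMZ}. The injective norm is admissible, and the evaluation map $x\mapsto(v\mapsto v(x))$ belongs to $\C_b^{\alpha_0}(\R^d,L(E,\R^d))$. The theorem therefore reads as follows.

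\begin{proposition}\label{prop:lyons}
Let $2<p<\alpha_0<3$, $s>0$, and $x_0\in\R^d$. There is a continuous map from $\Cp([0,s],E)$ to $\C([0,s],\R^d)$ which sends each canonical lift to the solution of \eqref{eq:driver} started at $x_0$.
\end{proposition}

\subsection{Statement of the Result}

Let $B_R\subset\R^d$ be the open ball of radius $R$ about the origin.

\begin{condition}\label{cond:f}
The function $f:\R^d\times\R^n\to\R^d$ is measurable and locally $\C^\alpha$ in $x$. For all $x$ and $R$,
\[
 f(x,\cdot)\in\Hm(\R^d),\qquad A_R\in L^2(\mu),\quad\text{where }A_R(y)=|f(\cdot,y)|_{\C^\alpha(B_R)}.
\]
Moreover, one of the following holds:
\begin{itemize}
\item[(a)] $y$ satisfies Condition \ref{cond:noise} and $\alpha>2$;
\item[(b)] $y\in\mathcal V_n(\beta,\Theta)$, $m>\frac1{2\beta}$, and $\alpha>1$.
\end{itemize}
\end{condition}

By dominated convergence, $\partial_if_j(x,\cdot)\in\Hm$. We may thus define
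\begin{gather*}
 \sigma_{ij}(x,z)=\Lambda\big(f_i(x,\cdot),f_j(z,\cdot)\big)+\Lambda\big(f_j(z,\cdot),f_i(x,\cdot)\big),\qquad
 \Gamma_j(x)=\sum_i\Lambda\big(f_i(x,\cdot),\partial_if_j(x,\cdot)\big),\\
 \mathcal L=\tfrac12\sum_{i,j}\sigma_{ij}(x,x)\partial_i\partial_j+\sum_j\Gamma_j(x)\partial_j.
\end{gather*}
The Gaussian field $\mathcal W(x,t)=W_t(f(x,\cdot))$ has covariance $(s\wedge t)\sigma(x,z)$. The operator $\mathcal L$ is the generator of the Kunita type equation \cite{Kun}
\begin{equation}\label{eq:sde}
 dx_t=\Gamma(x_t)\,dt+\mathcal W(x_t,dt).
\end{equation}

\begin{theorem}\label{thm:B}
Assume Condition \ref{cond:f}. Suppose that the martingale problem for $\mathcal L$ has a unique, non-explosive solution from every initial point. Let $T>0$.
\begin{enumerate}
\item The solution $x^\eps$ of \eqref{eq:ode} exists on $[0,T]$ with probability tending to one. It converges weakly in $\C([0,T],\R^d)$ to the solution of \eqref{eq:sde}.
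\item Let $q\in(2,\infty)$. If $\lambda^q\mu(A_R>\lambda)\to0$ as $\lambda\to\infty$ for every $R$, then the convergence holds in $\C^{1/2-1/q}([0,T],\R^d)$.
\item In case {\rm(a)}, the solutions started from finitely many points converge jointly to the corresponding multi-point motion of \eqref{eq:sde}. The same holds in case {\rm(b)} if the martingale problem for that motion is well posed.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:wellposed}
In case (a), $\Gamma$ is $\C^1$ and $x\mapsto\sigma(x,x)$ is $\C^2$. The latter thus has a locally Lipschitz square root \cite[Theorem 5.2.3]{SV}, and the hypothesis on $\mathcal L$ only asks for non-explosion. It is automatic when $f$ and $D_xf$ are bounded, as in \cite{GLS}. In case (b), uniqueness holds for instance if $\sigma(x,x)$ is everywhere invertible \cite[Chapters 7 and 10]{SV}. We do not know whether $\alpha>1$ suffices for every noise satisfying Condition \ref{cond:noise}, and we do not treat $\alpha=1$.
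\end{remark}

\subsection{Weak Convergence of the Drivers}

\begin{proposition}\label{prop:banach}
Let $E_1\subset E$ be a summing pair, $F\in\Hm(E_1)$, and $p>2$. Under Condition \ref{cond:noise}, $\X^\eps(F)\Rightarrow\X(F)$ in $\Cp([0,T],E)$. For $\psi,\psi'\in E^*$, the limit satisfies
\begin{equation}\label{eq:limit}
 \psi(X_{0,t})=W_t(\psi F),\qquad(\psi\otimes\psi')\XX_{s,t}=\int_s^t\psi(X_{s,u})\,dW_u(\psi'F)+(t-s)\Lambda(\psi F,\psi'F).
\end{equation}
\end{proposition}
\begin{proof}
For finite sums $F=\sum_iv_ig_i$ with $v_i\in E_1$ and $g_i\in\Hm$, this is the image of Theorem \ref{thm:A} under a linear map. Such sums are dense in $\Hm(E_1)$. Indeed, approximate $F$ by simple functions and remove their finitely many Hermite terms of degree less than $m$, which is a bounded operation on $L^2(\mu;E_1)$.

For two finite sums $F,F'$ the convergence holds jointly. Thus \eqref{eq:lipschitz} and Fatou's lemma give $\E\,d_p(\X(F),\X(F'))\lesssim\|F-F'\|_2$ on bounded sets. By completeness, $F\mapsto\X(F)$ extends to $\Hm(E_1)$, and \eqref{eq:limit} persists by It\^o's isometry. Since \eqref{eq:lipschitz} is uniform in $\eps$, the weak convergence extends too \cite[Theorem 3.2]{Bil}.
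\end{proof}

In case (b) Proposition \ref{prop:lyons} is not available, and the next lemma takes its place. Let $\mathcal G_s$ be the $\sigma$-field generated by the increments of $B$ after time $s$.

\begin{lemma}\label{lem:future}
Let $y\in\mathcal V_n(\beta,\Theta)$, $m>\frac1{2\beta}$, $g\in\Hm$, and $s<t$. Then, as $\eps\to0$,
\[
 \big\|X^\eps_{s,t}(g)-\E[X^\eps_{s,t}(g)\mid\mathcal G_{s/\eps}]\big\|_2\to0.
\]
\end{lemma}
\begin{proof}
By stationarity take $s=0$. By \eqref{eq:cov} and polarization, it suffices to treat $g(y)=H_k(e\cdot y)$ with $|e|=1$ and $k\geq m$. Put $K_e=K^\top e$ and $r(u,v)=\int_\R K_e(u-z)\cdot K_e(v-z)\,dz$. Let $r_+(u,v)$ be the same integral over $z\geq0$.

The variable $g(y_u)$ is the multiple Wiener integral of $K_e(u-\cdot)^{\otimes k}$, and conditioning on $\mathcal G_0$ restricts this kernel to $[0,\infty)^k$. The squared norm in question is therefore
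\[
 k!\,\eps\int_{[0,t/\eps]^2}(r^k-r_+^k)\leq2k!\,\eps\int_0^{t/\eps}\int_0^\infty|r^k-r_+^k|(u,u+v)\,dv\,du.
\]
The last integrand tends to zero as $u\to\infty$. It is dominated by $2\bar\rho(v)^k$, which is integrable by Lemma \ref{lem:volterra}. Hence the inner integral tends to zero as $u\to\infty$, and so does its average.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

In Steps 1--3 we assume that $f(\cdot,y)$ is supported in $B_R$ for all $y$. We show there that $x^\eps$ is tight and that every limit point solves the martingale problem for $\mathcal L$. These steps do not use well-posedness.

\emph{Step 1: tightness.} Put $k=2$ in case (a) and $k=1$ in case (b). Choose $k<\alpha_0<\alpha_1<\alpha\wedge(k+1)$. Choose $p$ as in Lemma \ref{lem:davie}, with $p<\alpha_0$ in case (a). Let $E=\C_b^{\alpha_0}$, and let $E_1$ be the closure in $\C_b^{\alpha_1}$ of the smooth fields supported in $B_{R+1}$. The space $E_1$ is separable, and it contains $F(y)=f(\cdot,y)$ by mollification. Point evaluations generate its Borel $\sigma$-field, so $F\in\Hm(E_1)$.

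For $q_0>2d/(\alpha_1-\alpha_0)$ and $v\in E_1$, the fractional Sobolev embedding \cite[Theorem 8.2]{DPV} gives
\[
 |v|_E^{q_0}\lesssim\iint_{B_{R+2}\times B_{R+2}}\Big(\frac{|D^kv(x)-D^kv(x')|}{|x-x'|^{\alpha_1-k}}\Big)^{q_0}dx\,dx'.
\]
No lower order terms are needed, since $v$ vanishes outside $B_{R+1}$. The coordinates of these difference quotients are uniformly bounded functionals on $E_1$. Hence $E_1\subset E$ is a summing pair, and $\X^\eps(F)\Rightarrow\X$ by Proposition \ref{prop:banach}.

Equation \eqref{eq:ode} is \eqref{eq:driver} with driver $X^\eps(F)$. By Lemma \ref{lem:davie}, $|x^\eps_t-x^\eps_s|\lesssim\|\X^\eps\|_{p;[s,t]}$ whenever the right-hand side is below a fixed constant. Lemma \ref{lem:modulus} thus shows that $x^\eps$ is tight in $\C([0,T],\R^d)$, and in $\C^{1/2-1/q}$ under the assumption of part 2.

Let $(x,\X)$ be a limit point of $(x^\eps,\X^\eps)$. The pairs satisfying \eqref{eq:davie} form a closed set, so $(x,\X)$ satisfies \eqref{eq:davie} almost surely. Also $\sup_{t-s\leq\delta}\omega(s,t)\to0$ as $\delta\to0$, because $\X$ lies in the closure of the canonical lifts. As $\zeta>1$, along partitions of $[0,t]$ with vanishing mesh we have
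\begin{equation}\label{eq:riemann}
 x_t-x_0=\lim\sum_i\big(X_{t_i,t_{i+1}}(x_{t_i})+\XX_{t_i,t_{i+1}}[x_{t_i}]\big).
\end{equation}

\emph{Step 2: the limit does not anticipate.} Let $\mathcal F_s$ be generated by $(x,\X)$ on $[0,s]$. We claim that $(X_{s,t})_{t\geq s}$ is independent of $\mathcal F_s$.

In case (a), Proposition \ref{prop:lyons} shows that $x|_{[0,s]}$ is a function of $\X|_{[0,s]}$. The claim then follows from \eqref{eq:limit}. In case (b), the restriction of $(x^\eps,\X^\eps)$ to $[0,s]$ is independent of $\mathcal G_{s/\eps}$. By Lemma \ref{lem:future}, each $\psi(X^\eps_{s,t})$ with $\psi\in E^*$ is within $o(1)$ in $L^2$ of a $\mathcal G_{s/\eps}$-measurable variable. Independence passes to the weak limit, which proves the claim. In both cases, \eqref{eq:limit} shows that $\XX_{s,t}$ is independent of $\mathcal F_s$ too.

\emph{Step 3: identification.} By Step 2, the first-level sums in \eqref{eq:riemann} converge in $L^2$ to the It\^o integral $\int_0^t\mathcal W(x_u,du)$, where $\mathcal W(z,t)=X_{0,t}(z)$. This is a continuous martingale with bracket $\int_0^t\sigma(x_u,x_u)\,du$.

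By \eqref{eq:limit}, $\XX_{s,t}[z]$ has mean $(t-s)\Gamma(z)$ and variance $O((t-s)^2)$, uniformly in $z$. By Step 2, the variables
\[
 \XX_{t_i,t_{i+1}}[x_{t_i}]-(t_{i+1}-t_i)\Gamma(x_{t_i})
\]
are martingale differences, so their sum tends to zero in $L^2$. The second-level sums in \eqref{eq:riemann} therefore converge to $\int_0^t\Gamma(x_u)\,du$. Thus $x$ solves \eqref{eq:sde}, and hence the martingale problem for $\mathcal L$.

\emph{Step 4: localization.} For general $f$ let $R>|x_0|$. Multiply $f$ by a smooth compactly supported function of $x$ which equals one on $B_{R+1}$, and let $x^{\eps,R}$ be the corresponding solution. It agrees with $x^\eps$ until it leaves $B_R$. Since $T$ is arbitrary, we may take limit points $x^R$ on $[0,\infty)$. By Steps 1--3, any such limit point, stopped on leaving $B_R$, solves the stopped martingale problem for $\mathcal L$. Well-posedness implies uniqueness for the stopped problem \cite[Theorem 4.6.1]{EK}. So the stopped $x^R$ has the law of the stopped solution $x$ of \eqref{eq:sde}.

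Let $D\subset\C([0,T],\R^d)$ be closed, and put $D_R=D\cup\{z:\sup_t|z_t|\geq R\}$. This set is closed, and membership in it depends only on the stopped path. The Portmanteau theorem gives
\[
 \limsup_{\eps\to0}\PP(x^\eps\text{ explodes by time $T$ or lies in }D)\leq\limsup_{\eps\to0}\PP(x^{\eps,R}\in D_R)\leq\PP(x\in D_R).
\]
As $R\to\infty$, the right-hand side tends to $\PP(x\in D)$. This proves part 1. Taking $D=\emptyset$ also shows that $\limsup_\eps\PP(x^\eps\neq x^{\eps,R})\to0$ as $R\to\infty$. Part 2 thus follows from the bound on the H\"older modulus in Step 1.

For part 3, apply part 1 to the field $(f(x^1,y),\dots,f(x^N,y))$ on $\R^{Nd}$, which again satisfies Condition \ref{cond:f}. Its generator is that of the $N$-point motion of \eqref{eq:sde}. In case (a) the martingale problem has a unique solution by Remark \ref{rem:wellposed}, and this solution does not explode because none of its $N$ components does.\qed

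\end{document}
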